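# Tame Bushnell–Kutzko–Stevens types are Yu types: classical groups, inner forms and covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayeux, and then Mayeux and Yamamoto, identified the tame cuspidal types of $\mathrm{GL}_N$ and its inner forms with Yu's types. We extend this to all classical groups and their quaternionic forms, in every odd residue characteristic $p$, and to non-cuspidal types. We identify Yu's Weil representations with $\beta$-extensions. We then determine exactly when Yu's construction is exhaustive for a classical group. It is exhaustive for the inner forms of split $\mathrm{SO}_{2p}$, although $p$ divides the order of their Weyl group.

## 1. Introduction

Let $F$ be a non-archimedean local field of odd residue characteristic $p$. Representations are smooth and complex. The group $G$ is one of the following:

- **(L)** an inner form $\mathrm{GL}_m(D)$ of a general linear group;
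- **(C)** a symplectic, special orthogonal or unitary group, or a quaternionic form of one, which is not a torus.

There are two constructions of types for $G$, both recalled in §2.

The first is due to Bushnell–Kutzko, Sécherre, Stevens and Skodlerack [BK, Sé, St1, St2, Sk1–3]. It starts from an element $\beta$ of the Lie algebra and a point $x$ in the building of its centralizer $G_\beta$. It produces groups $H^1\subset J^1\subset J$, a set $\mathcal C(x,\beta)$ of semisimple characters of $H^1$, and their $\beta$-extensions to $J$. We call $\beta$, and the objects built from it, *tame* if $F[\beta]$ is a product of tamely ramified extensions of $F$.

The second is due to Yu and Kim–Yu [Yu, KY]. It starts from a twisted Levi sequence with generic characters, $\Psi=(G^i,r_i,\phi_i)$, which we call a *Yu datum*. At each point $x$ of the building of $G^0$ it produces three analogous groups, a character $\theta_{\Psi,x}$ and a representation $\kappa_{\Psi,x}$.

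### Previous results

- Mayeux [Ma] proved that the tame extended maximal simple types of $\mathrm{GL}_N(F)$ are Yu's types. Mayeux–Yamamoto [MY] proved this for $\mathrm{GL}_m(D)$. Both papers treat only simple characters and supercuspidal representations. Classical groups and non-cuspidal types are proposed as open extensions at the end of [Ma].
- Bourgeois–Nevins [BN], following Latham–Nevins, relate the characters $\theta_{\Psi,x}$ of a group and of a fixed-point subgroup. They work within Yu's framework, with $p$ prime to the order of the Weyl group.
- Fintzen [Fi1] proved that the Yu and Kim–Yu constructions are exhaustive when $p$ does not divide the order of the Weyl group.
- Recent work on $\beta$-extensions is in [HKSS, SY]. The intertwining and compatibility of the twisted representations on Yu's side are studied in [FKS, AFMO, DF].

### New results

We say that $\Psi$ *matches* $\beta$ if $G^0=G_\beta$ and, at every point $x$ of the building of this group, the two triples of groups coincide and $\theta_{\Psi,x}\in\mathcal C(x,\beta)$.

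**Theorem A.** Every Yu datum matches a tame $\beta$. Conversely, if $\beta$ is tame, every $\theta\in\mathcal C(x,\beta)$ equals $\theta_{\Psi,x}$ for a Yu datum $\Psi$ matching $\beta$.

**Theorem B.** Let $\Psi$ match the tame element $\beta$.

1. If $x$ is maximal, then $\kappa_{\Psi,x}|_J$ is a $\beta$-extension of $\theta_{\Psi,x}$. The unique $\beta$-extension whose determinant has $p$-power order is $\kappa_{\Psi,x}\otimes\phi'^{-1}$, where $\phi'$ is the prime-to-$p$ part of $\prod_i\phi_i|_{G^0_x}$.
2. At any $x$, every $\beta$-extension of $\theta_{\Psi,x}$ is a twist of $\kappa_{\Psi,x}|_J$ by a character of $J/J^1$ of order prime to $p$.
3. Let $\epsilon_x$ be the sign character of [FKS]. The representations $\kappa_{\Psi,x}\otimes\epsilon_x$ form a $G_\beta$-equivariant compatible family of $\beta$-extensions on the whole building of $G_\beta$. Each is intertwined by all of $G_\beta$.

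**Theorem C.**

1. The tame extended cuspidal types of $G$ are exactly Yu's inducing pairs.
2. The tame pairs $(J_P,\lambda_P)$ of §2.3 are exactly the Kim–Yu types.
3. An irreducible representation contains a Kim–Yu type if and only if it contains a tame semisimple character.

**Theorem D.** Let $G$ be of type (C), and let $w$ be the order of its absolute Weyl group.

1. Yu's construction gives every irreducible supercuspidal representation of $G$ if and only if $p\nmid w$ or $G$ is an inner form of split $\mathrm{SO}_{2p}$.
2. Every irreducible representation of $G$ contains a Kim–Yu type if and only if $p\nmid w$ or $G$ is a non-split inner form of split $\mathrm{SO}_{2p}$.

Theorem C(1) in case (L) is the theorem of [Ma, MY]. To my knowledge the following are new: the comparison in case (C), the non-cuspidal comparison even for $\mathrm{GL}_N$, and the criterion of Theorem D. Nothing is claimed about a Yu-style description of wild types.

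Several ideas are borrowed. Monomial representatives come from Howe [Ho]. Proposition 3.2 extends the factorization of simple characters in [Ma]. Section 4 uses the refactorizations of Hakim–Murnaghan [HM], from the top down as in [Ka, BN]. Gérardin's theorem is used as in [Fi2, FKS]. Unlike [Ma], we do not use [Yu, Theorem 14.2], which fails for symplectic groups [Fi2].

## 2. The two constructions

### 2.1. Notation

Let $v$ be the valuation on $\overline F$ with $v(F^\times)=\mathbb Z$. Let $\psi$ be a character of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$.

Write $G\subset A^\times$ with $A=\mathrm{End}_D(V)$. Let $K\subset\overline F$ be the centre of $D$, so that $K=F$ except for unitary groups, and let $N^2=\dim_KA$. In case (C), let $a\mapsto\bar a$ be the adjoint involution and put $\sigma(g)=\bar g^{-1}$. Then $\mathfrak g=\{a:\bar a=-a\}$. Put
$$\langle a,b\rangle=\mathrm{tr}_{K/F}\mathrm{Trd}(ab),\qquad \psi_b(g)=\psi\langle b,g-1\rangle .$$

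A lattice function $x$ in $V$ defines a filtration $\mathfrak a_{x,t}$ of $A$, indexed by $t\in\mathbb R$ and normalized by $v$. For a subspace $S\subset A$ put $S_{x,t}=S\cap\mathfrak a_{x,t}$. We omit $x$ when it is fixed.

If $E\subset A$ is a product of fields, we call $x$ *adapted* to $E$ if it is an $\mathfrak o_E$-lattice function. All points are taken rational, that is, given by lattice sequences. This loses nothing, because the constructions depend on $x$ only through finitely many filtration lattices with rational indices.

We use the following standard facts [BL, BS, Le], [Yu, §§1–2].

**(F1)** The extended building $\mathcal B(G)$ is the set of lattice functions, self-dual in case (C). For $t>0$ we have $G_{x,t}=G\cap(1+\mathfrak a_{x,t})$, and $g\mapsto g-1$ induces the Moy–Prasad isomorphisms. The annihilator of $\mathfrak a_{x,t}$ under $\psi\langle\,,\rangle$ is $\mathfrak a_{x,(-t)+}$.

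**(F2)** If $X\in\mathfrak g$ is tame, then $G_X$ is a tame twisted Levi subgroup, and $\mathcal B(G_X)$ consists of the points adapted to $K[X]$. For any tame twisted Levi subgroup $M$ and $x\in\mathcal B(M)$, the filtrations of $M$ are induced from those of $G$, and the decomposition $\mathfrak g=\mathfrak m\oplus\mathfrak m^\perp$ respects them.

**(F3)** Let $X\in A$ be tame and let $x$ be adapted to $K[X]$. After a tame extension of scalars, $x$ is split by the eigenspaces of $X$. In particular, $X\in\mathfrak a_{x,t}$ if and only if all eigenvalues of $X$ have valuation at least $t$.

We write $[x]$ for the image of $x$ in the reduced building of $G$.

### 2.2. Semisimple characters

We write $[x,t,\beta]$ for the stratum given by the coset $\beta+\mathfrak a_{x,-t}$. It is *null* if $\beta=0$. It is *simple* if $K[\beta]$ is a field to which $x$ is adapted, $v(\beta)<-t$, and $k_0(\beta)<-t$. Here $k_0$ is the normalized critical exponent.

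Suppose $K[\beta]$ is a product of fields to which $x$ is adapted. Its idempotents split the stratum into blocks. The stratum is *semisimple* if each block is simple or null, and no sum of two distinct blocks is equivalent to a simple or null stratum.

Let $[x,0,\beta]$ be semisimple, and let $B$ be the centralizer of $\beta$ in $A$. First assume that $A$ is split. We recall the inductive definitions of [BK, §3] and [St1, §3].

For $\beta=0$ put $\mathfrak h=\mathfrak j=\mathfrak a_0$. The only semisimple character is then the trivial one.

For $\beta\ne0$, let $t=t(\beta)$ be the least level at which $[x,t,\beta]$ is not semisimple. Choose an equivalent semisimple stratum $[x,t,\gamma]$, with $\gamma$ preserving the blocks. Put
$$\mathfrak h(\beta)=B_{x,0}+\mathfrak h(\gamma)\cap\mathfrak a_{t/2+},\qquad \mathfrak j(\beta)=B_{x,0}+\mathfrak j(\gamma)\cap\mathfrak a_{t/2},$$
and $\tilde H^{m+}=1+\mathfrak h(\beta)\cap\mathfrak a_{m+}$. For $0\le m<t$, the set $\tilde{\mathcal C}(m,\beta)$ consists of the characters $\theta$ of $\tilde H^{m+}$ satisfying two conditions.

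- **(S1)** With $m'=\max(m,t/2)$, the restriction of $\theta$ to $\tilde H^{m'+}$ lies in $\psi_{\beta-\gamma}\,\tilde{\mathcal C}(m',\gamma)$.
- **(S2)** If $K[\beta]$ is a field, then $\theta$ factors through $\det_B$ on $\tilde H^{m+}\cap B$ and is normalized by the normalizer of $x$ in $B^\times$. Such characters are called *simple*. In general, $\theta$ is simple on each non-null block and trivial on a null block.

These objects do not depend on $\gamma$. For non-split $A$, they are defined by restriction from $A\otimes L$, where $L$ is an unramified splitting field [Sé, Sk1].

If $\beta\in\mathfrak g$ and $x\in\mathcal B(G)$, we call $(\beta,x)$ a *semisimple pair*, and put
$$H^1_x=G\cap\tilde H^{0+},\qquad J^1_x=G\cap(1+\mathfrak j\cap\mathfrak a_{0+}),\qquad J_x=G\cap\mathfrak j^\times=G_{\beta,x}J^1_x .$$
The set $\mathcal C(x,\beta)$ consists of the restrictions to $H^1_x$ of the members of $\tilde{\mathcal C}(0,\beta)$, which are required to be $\sigma$-invariant in case (C). It is non-empty.

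Each $\theta_x\in\mathcal C(x,\beta)$ lies in a unique irreducible representation $\eta_x$ of $J_x^1$. Its *transfer* to $y\in\mathcal B(G_\beta)$ is the unique member of $\mathcal C(y,\beta)$ that agrees with it on $H^1_x\cap H^1_y$ [St1, Sk1, Sk2].

### 2.3. $\beta$-extensions and types

Suppose that $\mathfrak a_{y,0}\subset\mathfrak a_{x,0}$ and $G_{\beta,y,0+}\subset\Gamma\subset G_{\beta,y}$. An extension of $\eta_x$ to $\Gamma J^1_x$ and an extension of $\eta_y$ to $\Gamma J^1_y$ are *compatible* if they induce the same representation of $\Gamma G_{y,0+}$. Compatibility is a bijection between the two sets of extensions. It commutes with twisting by characters of $\Gamma/G_{\beta,y,0+}$. See [BK, §5.2], [St2, §4] and [Sk3, §6].

Call $x$ *maximal* if it is a vertex for $G_\beta$. Either of the two simplicial structures discussed in [HKSS] may be used. Choose $y$ as above in a chamber of $\mathcal B(G_\beta)$, so that $G_{\beta,y,0+}J^1_x$ is a Sylow pro-$p$ subgroup of $J_x$.

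A *$\beta$-extension* at a maximal $x$ is an extension of $\eta_x$ to $J_x$ whose restriction to this Sylow subgroup is compatible with $\eta_y$. At other points, $\beta$-extensions are obtained from these by restriction and a finite chain of compatibilities. In case (L), [BK, Sé] retain only those intertwined by all of $G_\beta$. This gives the same types.

Let $\rho$ be an irreducible representation of a group lying between a parahoric subgroup and its normalizer. Call $\rho$ *cuspidal* if its restriction to the parahoric subgroup is inflated from a sum of cuspidal representations of the reductive quotient. Twisting by a depth-zero character of order prime to $p$ preserves cuspidality, since such a character is trivial on unipotent elements.

**Cuspidal types.** Suppose $Z(G_\beta)/Z(G)$ is compact and $G_{\beta,x,0}$ is a maximal parahoric subgroup. A *cuspidal type* is a pair $(J_x,\kappa\otimes\rho)$, where $\kappa$ is a $\beta$-extension and $\rho$ is a cuspidal representation of $G_{\beta,x}$.

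An *extended cuspidal type* is an irreducible representation of $\mathbf J_x=G_{\beta,[x]}J^1_x$ containing a cuspidal type. In case (C), $\mathbf J_x=J_x$. The irreducible supercuspidal representations of $G$ are the compact inductions of the extended cuspidal types. Also, every irreducible representation contains a semisimple character. See [St2, Sk3, HKSS] and the references there.

**Covers.** Let $M^0$ be a Levi subgroup of $G_\beta$. Let $x\in\mathcal B(M^0)$ be such that $M^0_{x,0}$ is a maximal parahoric subgroup and $G_{\beta,x,0}=M^0_{x,0}G_{\beta,x,0+}$.

Let $M$ be the centralizer in $G$ of the split centre of $M^0$, and let $P=MU$ be a parabolic subgroup of $G$. Take a group $\Gamma$ with $M^0_{x,0}\subset\Gamma\subset M^0_x$, a cuspidal representation $\rho$ of $\Gamma$, and a $\beta$-extension $\kappa$. Put
$$J_P=\Gamma H^1_x(J^1_x\cap P),\qquad\lambda_P=\kappa^{J^1_x\cap U}\otimes\rho .$$
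This is the construction of covers used in [BK, §7.2], [St2, §5], [MS] and [SY].

### 2.4. Yu's construction

The following lemma is essentially [Ka, Lemma 3.5.2].

**Lemma 2.1.** Let $M\subset G$ be a tame twisted Levi subgroup, and put $\mathfrak z=\mathrm{Lie}\,Z(M)$. Let $\phi$ be a character of $M$ trivial on some $M_{x,r+}$, with $r>0$. There is $X\in\mathfrak z$, with all eigenvalues of valuation at least $-r$, such that $\phi=\psi_X$ on $M_{y,r/2+}$ for every $y\in\mathcal B(M)$.

*Proof.* The simply connected cover of $M_{\rm der}$ has degree at most $2$, so it is bijective on positive-depth filtration subgroups. Its isotropic factors are perfect. Its anisotropic factors are norm-one groups of division algebras, whose commutator subgroups are their groups of principal units [Ri]. Hence $\phi$ is trivial on every $(M_{\rm der})_{y,0+}$.

The character of $\mathfrak m_{x,r/2+}$ given by $\phi$ therefore extends to a character of $\mathfrak m$ trivial on $\mathfrak m_{\rm der}$. This extension is $\psi\langle X,\cdot\rangle$ for some $X\in\mathfrak m_{x,-r}$ orthogonal to $\mathfrak m_{\rm der}$. Thus $X\in\mathfrak z$.

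For another point $y$, choose a tame maximal torus $T$ whose apartment contains $x$ and $y$. Then $M_{y,t}=T_t(M_{\rm der})_{y,t}$ for $t>r/2$, and $\phi=\psi_X$ on both factors. ∎

A *datum* $\Psi$ consists of a tame twisted Levi sequence $G^0\subseteq\dots\subseteq G^d=G$, numbers $0<r_0<\dots<r_{d-1}$, and characters $\phi_i$ of $G^i$ of depth at most $r_i$, for $i<d$. The elements $X_i$ given by Lemma 2.1 must satisfy
$$v(d\alpha(X_i))=-r_i\quad\text{for every root $\alpha$ of $G^{i+1}$ that is not a root of $G^i$.}\tag{2.1}$$

It is a *Yu datum* if each $\phi_i$ has depth exactly $r_i$ and $G^i\neq G^{i+1}$ for $i<d-1$. The case $G^{d-1}=G$ accounts for Yu's final twist by a character of $G$.

Condition (2.1) is Yu's condition GE1, with generic elements taken to be $G^i$-invariant linear forms as in [FKS]. It implies GE2, because odd primes are not torsion primes for these groups or their duals [Yu, 8.1].

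Put $s_i=r_i/2$. For $x\in\mathcal B(G^0)$, Yu's groups are
$$H^1_x=G^0_{x,0+}G^1_{x,s_0+}\cdots G^d_{x,s_{d-1}+},\quad J^1_x=G^0_{x,0+}G^1_{x,s_0}\cdots G^d_{x,s_{d-1}},\quad J_x=G^0_xJ^1_x .\tag{2.2}$$
Let $\hat\phi_i$ be the character equal to $\phi_i$ on $G^i_{x,0+}$ and to $\psi_{X_i}$ on $G_{x,s_i+}$. Then $\theta_{\Psi,x}=\prod_i\hat\phi_i|_{H^1_x}$.

Let $\mathfrak n^i$ be the orthogonal complement of $\mathfrak g^i$ in $\mathfrak g^{i+1}$. Yu's groups $(G^i,G^{i+1})_{x,r_i,s_i}$ and $(G^i,G^{i+1})_{x,r_i,s_i+}$ are
$$Q_{i,x}=G^{i+1}\cap(1+\mathfrak n^i_{x,s_i}+\mathfrak a_{x,r_i}),\qquad Q^+_{i,x}=G^{i+1}\cap(1+\mathfrak n^i_{x,s_i+}+\mathfrak a_{x,r_i}).$$
Their quotient $W_{i,x}=\mathfrak n^i_{x,s_i}/\mathfrak n^i_{x,s_i+}$ is a symplectic $\mathbb F_p$-space under $\psi\langle X_i,[z,z']\rangle$. Yu's special homomorphism from $Q_{i,x}$ to the Heisenberg group $W_{i,x}\times\mu_p$ is
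$$1+z\longmapsto\bigl(z,\ \psi\langle X_i,z-z^2/2\rangle\bigr).\tag{2.3}$$

To see this, put $\ell(1+z)=z-z^2/2$. Then $\ell(gh)\equiv\ell(g)+\ell(h)+\frac12[g-1,h-1]$ modulo $\mathfrak a_{3s_i}$, so (2.3) is a homomorphism. Its second coordinate is $\hat\phi_i$ on $Q_{i,x}^+$. Over a splitting field, that coordinate is trivial on root subgroups. These properties characterize Yu's choice [Yu, 10.1, 11.4].

Let $\tau_i$ be the resulting Heisenberg representation of $Q_{i,x}$, and let $\omega_i$ be the Weil representation of $\mathrm{Sp}(W_{i,x})$ on the same space. Yu's representation of $G^0_{[x]}J^1_x$ is $\kappa_{\Psi,x}=\bigotimes_i\kappa_i$, where
$$\kappa_i(kqq')=\phi_i(k)\,\omega_i(k)\,\tau_i(q)$$
for $k\in G^0_{[x]}G^1_{x,s_0}\cdots G^i_{x,s_{i-1}}$, $q\in Q_{i,x}$ and $q'\in Q_{i+1,x}\cdots Q_{d-1,x}$. On $H^1_x$, the factor $\kappa_i$ is a multiple of $\hat\phi_i$ [HM, §3.4].

Yu's inducing pairs are $(G^0_{[x]}J^1_x,\kappa_{\Psi,x}\otimes\rho)$, where $Z(G^0)/Z(G)$ is compact, $G^0_{x,0}$ is a maximal parahoric subgroup, and $\rho$ is cuspidal.

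Kim–Yu types [KY, §7] are the pairs $(\Gamma J^1_x,\kappa_{\Psi,x}\otimes\rho)$, with $M^0,M,\Gamma,\rho$ as in §2.3 and with $x$ *generic*. Generic means that, for each $i$, the root subgroups of $G^{i+1}$ outside $M$ have no filtration jump at $s_i$.

## 3. A formula for tame semisimple characters

### 3.1. Monomial expansions

Fix a uniformizer $\varpi$ of $F$. Call $z\in\overline F^\times$ a *monomial* if $z^n\in\varpi^{\mathbb Z}$ for some $n$ prime to $p$. The monomials form a Galois-stable group containing $-1$. In the multiplicative group of the maximal tame extension of $F$, they are a complement to the principal units.

Every tame $z$ therefore has a unique expansion $z=\sum_rz_r$, where $z_r$ is zero or a monomial of valuation $-r$. Put $z_{>t}=\sum_{r>t}z_r$. Two distinct monomials of valuation $-r$ differ by an element of valuation $-r$. Hence
$$v(z-z')\ge-t\iff z_{>t}=z'_{>t}.\tag{3.1}$$

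The maps $z\mapsto z_r$ commute with the Galois action and with $z\mapsto -z$. Applying them to the eigenvalues of a tame $X\in A$ gives elements $X_r$ and $X_{>t}$ of $K[X]$. These lie in $\mathfrak g$ if $X$ does.

**Lemma 3.1.** Let $\beta\in A$ be tame, let $x$ be adapted to $K[\beta]$, and let $t\ge0$. The stratum $[x,t,\beta]$ is semisimple if and only if $z\mapsto z_{>t}$ is injective on the set consisting of $0$ and the eigenvalues of $\beta$. In that case $K[\beta_{>t}]=K[\beta]$.

In particular, $[x,t,\beta_{>t}]$ is always semisimple, and it is equivalent to $[x,t,\beta]$.

*Proof. One block.* Suppose $E=K[\beta]$ is a field. We claim that $k_0(\beta)$ is the maximum of $v(a-b)$ over distinct eigenvalues $a,b$ of $\beta$.

By [BK, 1.4.13], and its analogue for inner forms [Sé, I, 2.25], we may compute in $\mathrm{End}_K(E)$. There $k_0$ is the largest $k$ for which some $y\in\mathfrak a_0\setminus(\mathfrak o_E+\mathfrak a_{0+})$ satisfies $[\beta,y]\in\mathfrak a_k$.

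Group the non-zero eigenvalues $a-b$ of $\mathrm{ad}\,\beta$ by their valuation $k$. By (F3), this gives a filtered decomposition $\mathrm{End}_K(E)=E\oplus\bigoplus_kA(k)$, and $\mathrm{ad}\,\beta$ maps $A(k)_u$ bijectively onto $A(k)_{u+k}$. Each $A(k)$ is an $E$-vector space, and all filtration jumps lie in $v(E^\times)$. So every non-zero $A(k)$ has a jump at $0$.

The claim follows. With (3.1), it proves the lemma for one block.

*Two blocks.* It remains to treat a sum $\beta$ of two simple or null blocks. We must show that it is equivalent to a simple or null stratum exactly when its truncated eigenvalues form one Galois orbit over $K$.

If they do, then $\beta_{>t}$ generates a field and gives such a stratum.

Conversely, suppose $\delta\in\beta+\mathfrak a_{-t}$ generates a field. Fix an eigenvalue $a$ of $\beta$. Take $z\in\overline F$ with $v(z-a)=-t-\varepsilon$, for small rational $\varepsilon>0$. By (F3), after extension of scalars, $(\beta-z)^{-1}(\delta-\beta)$ lies in $\mathfrak a_{0+}$. Therefore
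$$v(\mathrm{Nrd}(\delta-z))=v(\mathrm{Nrd}(\beta-z)).$$

Each side is an affine function of $\varepsilon$. Its slope is minus the number of eigenvalues, with multiplicity, in the disc $\{u:v(u-a)\ge-t\}$. So every such disc contains an eigenvalue of $\delta$. The eigenvalues of $\delta$ are conjugate, so the discs are conjugate. By (3.1), so are the truncations $a_{>t}$. ∎

### 3.2. The groups

Let $[x,0,\beta]$ be tame and semisimple. Let $r_0<\dots<r_{d-1}$ be the positive $r$ with $\beta_r\neq0$. Put
$$c_i=\beta_{r_i},\qquad s_i=r_i/2,\qquad\gamma_i=c_i+\dots+c_{d-1},\qquad E_i=K[\gamma_i]=K[c_i,\dots,c_{d-1}].$$
Then $K[\beta]=E_0\supset\dots\supset E_d=K$. Let $B^i$ be the centralizer of $E_i$, and let $R^i$ be the orthogonal complement of $B^i$ in $B^{i+1}$.

Suppose $\beta\neq0$. By Lemma 3.1, $t(\beta)=r_k$ for some $k$. Moreover $E_0=\dots=E_k$, and $\gamma_k$ vanishes only on the null block of $\beta$. In §2.2 we may take $\gamma=\gamma_{k+1}$.

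By (F3), the decomposition $A=B^0\oplus\bigoplus_i R^i$ respects the filtration. Induction on $d$ now gives
$$\mathfrak h(\beta)=B^0_0\oplus\bigoplus_iR^i_{s_i+},\qquad\mathfrak j(\beta)=B^0_0\oplus\bigoplus_iR^i_{s_i}.\tag{3.2}$$
These formulas commute with unramified base change, so they also hold for non-split $A$. Put $U^i_t=1+B^i_t$. Then
$$\tilde H^{0+}=U^0_{0+}U^1_{s_0+}\cdots U^d_{s_{d-1}+},\qquad 1+\mathfrak j\cap\mathfrak a_{0+}=U^0_{0+}U^1_{s_0}\cdots U^d_{s_{d-1}}.$$

If $S,S'$ are $\sigma$-stable pro-$p$ groups, then $(SS')^\sigma=S^\sigma S'^\sigma$, because $H^1(\langle\sigma\rangle,S\cap S')$ is trivial. Hence, for a semisimple pair $(\beta,x)$, **the groups $H^1_x,J^1_x,J_x$ are given by (2.2) with $G^i=G_{\gamma_i}$.**

### 3.3. The characters

Let $\mathcal X_i$ be the set of characters $\chi$ of $E_i^\times$ such that:

- $\chi(1+y)=\psi(\mathrm{tr}_{E_i/F}(c_iy))$ for $y\in (E_i)_{s_i+}$;
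- $\chi$ is trivial on the factor of $E_i$ where $\gamma_i$ vanishes, if there is one.

This set is non-empty and independent of $x$.

Let $\mathrm{Nrd}_i:(B^i)^\times\to E_i^\times$ be the reduced norm. For $y\in B^i_{s_i+}$, we have $\mathrm{Nrd}_i(1+y)\equiv1+\mathrm{Trd}_{B^i/E_i}(y)$ modulo $(E_i)_{r_i+}$. So, for $\chi_i\in\mathcal X_i$,
$$\chi_i\circ\mathrm{Nrd}_i=\psi_{c_i}\quad\text{on }U^i_{s_i+}.\tag{3.3}$$
There is therefore a character $\hat\chi_i$ of $U^i_{0+}U^d_{s_i+}\supset\tilde H^{0+}$ equal to $\chi_i\circ\mathrm{Nrd}_i$ on the first factor and to $\psi_{c_i}$ on the second.

**Proposition 3.2.** For a tame semisimple pair $(\beta,x)$,
$$\mathcal C(x,\beta)=\Bigl\{\prod_i\hat\chi_i|_{H^1_x}:\chi_i\in\mathcal X_i\Bigr\}.$$

*Proof.* First let $A$ be split. We prove by induction on $d$ that $\tilde{\mathcal C}(m,\beta)$ is the set of products $\prod_i\hat\chi_i$, for $0\le m<r_k$. The case $\beta=0$ is trivial. Put $m'=\max(m,s_k)$. We have
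$$\tilde H^{m+}=U^0_{m+}\tilde H^{m'+},\qquad\prod_{i\le k}\hat\chi_i=\psi_{\beta-\gamma}\ \text{ on }\tilde H^{m'+}.\tag{3.4}$$

*Products are semisimple.* Condition (S1) follows from (3.4) and induction. If $K[\beta]$ is a field, (S2) holds for each $\hat\chi_i$, by transitivity of norms and because $B^0$ commutes with $c_i$. This settles the field case.

In general, restrict the product to a block of $\beta$. There are three kinds of index $i$.

- If $\gamma_i$ vanishes on the block, the factor $\hat\chi_i$ is trivial there.
- If $c_i$ is non-zero on the block, the factor has the required form for that block.
- Otherwise, let $i'>i$ be the next index with $c_{i'}$ non-zero on the block. Then $\gamma_i=\gamma_{i'}$ there, and the relevant component of $\chi_i$ is trivial beyond level $s_i<s_{i'}$. It can be absorbed into the component of $\chi_{i'}$.

So the restriction is a product character for the block. It is simple by the field case, or trivial if the block is null.

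*Semisimple characters are products.* Let $\theta\in\tilde{\mathcal C}(m,\beta)$. By (S1) and induction, there are $\chi_i\in\mathcal X_i$, for $i>k$, such that $\theta=\psi_{\beta-\gamma}\prod_{i>k}\hat\chi_i$ on $\tilde H^{m'+}$. Choose $\chi_i\in\mathcal X_i$ arbitrarily for $i<k$, and put $\vartheta=\theta\prod_{i\ne k}\hat\chi_i^{-1}$.

Then $\vartheta=\psi_{c_k}$ on $\tilde H^{m'+}$. By (S2), $\vartheta=\chi\circ\mathrm{Nrd}_0$ on $U^0_{m+}$, for a character $\chi$ that is trivial on the null factor.

In each block, choose a basis over the corresponding field that splits $x$. Evaluate $\vartheta$ on the matrices $\mathrm{diag}(1+y,1,\dots,1)$. This shows that $\chi$ is defined on $1+(E_0)_{m+}$, and that it equals $\psi(\mathrm{tr}_{E_0/F}(c_ky))$ on $1+(E_0)_{m'+}$. As $E_0=E_k$, the character $\chi$ extends to some $\chi_k\in\mathcal X_k$. By (3.4), $\vartheta=\hat\chi_k$.

*Non-split $A$.* Apply the above to $A\otimes L$, with an additive character of $L$ extending $\psi$. The expansion of $\beta$ does not change, and $E_i$ becomes $E_i\otimes L$.

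Restriction from the new set $\mathcal X_i$ to the old one is surjective. Indeed, $E_i^\times$ meets $1+(E_i\otimes L)_{s_i+}$ in $1+(E_i)_{s_i+}$, so the prescribed characters glue and extend. Thus $\tilde{\mathcal C}(0,\beta)$ is again the set of products.

*Case (C).* We must show that each product $\theta$ agrees on $H^1_x$ with a $\sigma$-invariant product. Since $\bar c_i=-c_i$, the set $\mathcal X_i$ is $\sigma$-stable. On the principal units, $\chi_i\chi_i^\sigma$ has a unique square root, and this extends to some $\chi'_i\in\mathcal X_i$.

The corresponding product $\theta'$ satisfies $\theta'^2=\theta\theta^\sigma$. Square roots of characters of pro-$p$ groups are unique. So $\theta'$ is $\sigma$-invariant and agrees with $\theta$ on $H_x^1$. ∎

## 4. Proof of Theorem A

Every root of $G$ is a difference of two weights of the standard representation. So, if $X$ lies in the Lie algebra of a maximal torus, $d\alpha(X)$ is a difference of two eigenvalues of $X$. Suppose $X$ is tame and all its eigenvalues have valuation at least $-r$. Then
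$$d\alpha(X_r)\ne0\iff v(d\alpha(X))=-r.\tag{4.1}$$

### From $\beta$ to a Yu datum

Write $\theta=\prod_i\hat\chi_i$ as in Proposition 3.2. Put $G^i=G_{\gamma_i}$ and $\phi_i=\chi_i\circ\mathrm{Nrd}_i|_{G^i}$.

By (3.3), $\phi_i$ has depth $r_i$, and we may take $X_i=c_i$. Since $G^i$ is the centralizer of $c_i$ in $G^{i+1}$, (4.1) gives (2.1). We obtain a datum in which $\hat\phi_i$ is the restriction of $\hat\chi_i$. It matches $\beta$, by §3.2 and Proposition 3.2.

Whenever $G^i=G^{i+1}$ with $i<d-1$, delete the index $i$ and replace $\phi_{i+1}$ by $\phi_i\phi_{i+1}$. This preserves (2.1), the groups (2.2) and every $\theta_{\Psi,x}$. The result is the required Yu datum.

### From a Yu datum to $\beta$

Let $\Psi$ be a Yu datum, and put $\mathfrak z^i=\mathrm{Lie}\,Z(G^i)$. Let $e$ be the ramification index of a tame splitting field of $G^0$ containing $K$. The non-zero eigenvalues of elements of $\mathfrak z^0$ have valuations in $\frac1e\mathbb Z$. By Lemma 2.1, every positive depth of a character of any $G^i$ lies in $\frac1e\mathbb Z$.

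Insert repeated groups with trivial characters, so that $r_i=(i+1)/e$ for all $i$. This changes neither (2.2) nor $\theta_{\Psi,x}$. Put $r_{-1}=0$.

By descending induction on $i$, we choose $c_i$ and modify the characters, keeping every $\theta_{\Psi,x}$ fixed, so that:

- **(a)** $c_i\in\mathfrak z^i$, and its non-zero eigenvalues are monomials of valuation $-r_i$;
- **(b)** $G^i=G_{\gamma_i}$, where $\gamma_i=c_i+\dots+c_{d-1}$;
- **(c)** $\phi_i=\chi_i\circ\mathrm{Nrd}_i$ with $\chi_i\in\mathcal X_i$, and $\chi_i=1$ if $c_i=0$.

Suppose this is done for the indices above $i$. Put $c_i=(X_i)_{r_i}$, which satisfies (a).

By (2.1) and (4.1), a root of $G^{i+1}$ vanishes on $c_i$ exactly when it is a root of $G^i$. The elements $c_j$, $j\ge i$, commute, so they are the terms of the monomial expansion of $\gamma_i$. Hence $K[\gamma_i]=K[c_i,\gamma_{i+1}]$. The connected groups $G^i$ and $G_{\gamma_i}$ thus have the same roots, which gives (b).

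Choose $\chi_i\in\mathcal X_i$, trivial if $c_i=0$, and put $\xi=\phi_i\cdot(\chi_i\circ\mathrm{Nrd}_i)^{-1}$. As $X_i-c_i\in\mathfrak a_{(-r_i)+}$, the character $\xi$ has depth less than $r_i$. Its depth is therefore at most $r_{i-1}$.

If $i=0$, replace $\phi_0$ by $\phi_0\xi^{-1}$. This does not affect $\theta_{\Psi,x}$.

If $i>0$, replace $(\phi_{i-1},\phi_i)$ by $(\phi_{i-1}\xi,\phi_i\xi^{-1})$. Let $Y\in\mathfrak z^i$ represent $\xi$ as in Lemma 2.1, with $r=r_{i-1}$. Then $X_{i-1}$ becomes $X_{i-1}+Y$, and $X_i$ becomes $X_i-Y$. Condition (2.1) persists, because $Y$ is killed by the roots of $G^i$ and lies in $\mathfrak a_{(-r_i)+}$.

Consider the character equal to $\xi$ on $G^i_{x,0+}$ and to $\psi_Y$ on $G_{x,s_{i-1}+}$. Our replacement multiplies $\hat\phi_{i-1}$ by it and divides $\hat\phi_i$ by it. So $\theta_{\Psi,x}$ is unchanged, and (c) holds. This completes the induction.

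Put $\beta=\gamma_0$ and delete the indices with $c_i=0$. For these indices, $G^i=G^{i+1}$ and $\phi_i=1$. Since $\beta=\beta_{>0}$, Lemma 3.1 shows that $(\beta,x)$ is semisimple for every $x\in\mathcal B(G^0)$. By §3.2 and Proposition 3.2, $\Psi$ matches $\beta$. ∎

## 5. Proof of Theorem B

Fix a Yu datum $\Psi$ matching a tame $\beta$, and write $\theta_x,\kappa_x$ for $\theta_{\Psi,x},\kappa_{\Psi,x}$. The group $Q_{i,x}$ acts irreducibly on the factor $\kappa_i$ and by scalars on the other factors. So $\kappa_x|_{J^1_x}$ is irreducible. It contains $\theta_x$, and hence equals $\eta_x$.

### 5.1. Moving the point

For $x,y\in\mathcal B(G^0)$, write $y\succ x$ if
$$\mathfrak a_{x,t+}\subset\mathfrak a_{y,t+}\subset\mathfrak a_{y,t}\subset\mathfrak a_{x,t}\quad\text{for } t=0 \text{ and for all } t=s_i,\ t=r_i.$$
This holds for all $y$ close to $x$. If $y\succ x$, then $H^1_x\subset H^1_y$ and $J_y\subset J_x$. Also $\theta_y$ extends $\theta_x$, because the $X_i$ do not depend on the point.

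**Lemma 5.1.** Let $y\succ x$. There is a character $\delta:J_y/J^1_y\to\{\pm1\}$ such that:

1. $J_y$ acts on the $\theta_y$-isotypic subspace of $\kappa_x$ by $\kappa_y\otimes\delta$;
2. for $G^0_{y,0+}\subset\Gamma\subset G^0_y$, we have $\kappa_x|_{\Gamma J^1_x}\simeq\mathrm{Ind}_{\Gamma J^1_y}^{\Gamma J^1_x}(\kappa_y\otimes\delta)$.

*Proof.* Let $W_i^+$ be the image of $\mathfrak n^i_{y,s_i+}$ in $W_{i,x}$. By (2.1), $\mathrm{ad}\,X_i$ maps $\mathfrak n^i_{y,t}$ onto $\mathfrak n^i_{y,t-r_i}$. So $(W_i^+)^\perp$ is the image of $\mathfrak n^i_{y,s_i}$. Thus $W_i^+$ is isotropic, and $(W_i^+)^\perp/W_i^+=W_{i,y}$.

We use Gérardin's theorem [Gé, Theorem 2.4(b)], in the corrected form explained in [Fi2]. It describes the $W_i^+$-fixed vectors in the Heisenberg–Weil representation of $W_{i,x}$. Under $(W_i^+)^\perp\times\mu_p$ and the stabilizer of $W_i^+$ in $\mathrm{Sp}(W_{i,x})$, they afford the Heisenberg–Weil representation of $W_{i,y}$ twisted by
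$$\delta_i(g)=\mathrm{sgn}\det\nolimits_{\mathbb F_p}(g\mid W_i^+).$$
Here $\mathrm{sgn}$ is the quadratic character of $\mathbb F_p^\times$.

We have $Q_{j,y}\subset Q_{j,x}$ for all $j$, and the second coordinate of (2.3) does not depend on the point. So $J_y$ acts on the $W_i^+$-fixed vectors of $\kappa_{i,x}$ by $\kappa_{i,y}\otimes\delta_i$. Put $\delta=\prod_i\delta_i$. It is trivial on the pro-$p$ group $J^1_y$.

The tensor product of these fixed spaces affords $\kappa_y\otimes\delta$, so it is $\theta_y$-isotypic. Conversely, $Q^+_{i,y}$ acts by scalars on the factors other than the $i$-th, and it maps onto $W_i^+\times\mu_p$. So every $\theta_y$-isotypic vector is $W_i^+$-fixed in the $i$-th factor, for every $i$. This proves (1).

By (1) and Frobenius reciprocity, there is a non-zero map from the induced representation in (2) to $\kappa_x|_{\Gamma J^1_x}$. It is surjective, since the target is irreducible. It remains to compare dimensions. Put
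$$L_i=\Gamma\,G^1_{x,s_0}\cdots G^i_{x,s_{i-1}}\,G^{i+1}_{y,s_i}\cdots G^d_{y,s_{d-1}} .$$
Each factor normalizes the later ones. So the $L_i$ form a chain of groups from $L_0=\Gamma J^1_y$ to $L_d=\Gamma J^1_x$, and
$$[L_{i+1}:L_i]\le[G^{i+1}_{x,s_i}:G^i_{x,s_i}G^{i+1}_{y,s_i}]=|W_i^+| .$$
As $\dim\kappa_x=\dim\kappa_y\cdot\prod_i|W_i^+|$, the surjection is an isomorphism. ∎

Along a segment $[x,z]$ in $\mathcal B(G^0)$, the lattices in the definition of $\succ$ change at only finitely many points. We can therefore subdivide the segment as
$$x=w_0\prec y_1\succ w_1\prec y_2\succ\dots\prec y_n\succ w_n=z,\tag{5.1}$$
with $y_j$ strictly between $w_{j-1}$ and $w_j$.

Let $w$ be strictly between $x$ and $z$. A basis splitting both $x$ and $z$ shows that
$$\mathfrak a_{x,t}\cap\mathfrak a_{z,t}\subset\mathfrak a_{w,t},\qquad\mathfrak a_{x,t}\cap\mathfrak a_{z,t+}\subset\mathfrak a_{w,t+}.\tag{5.2}$$
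By (3.2), it follows that $H^1_x\cap H^1_z\subset H^1_w$ and $J_x\cap J_z\subset J_w$. Following (5.1), we see that $\theta_x$ and $\theta_z$ agree on $H^1_x\cap H^1_z$. So they are transfers of each other.

Now suppose $\mathfrak a_{z,0}\subset\mathfrak a_{x,0}$. Then $\mathfrak a_{w,0}$ is constant for $w\in(x,z]$. Let $G^0_{z,0+}\subset\Gamma\subset G^0_z$. Apply Lemma 5.1(2) at each step of (5.1), and induce to $\Gamma G_{z,0+}$. This gives:
$$\kappa_x|_{\Gamma J^1_x}\text{ is compatible with a twist of }\kappa_z|_{\Gamma J^1_z}\text{ by a sign character.}\tag{5.3}$$

### 5.2. Parts (1) and (2)

Let $x$ be maximal. Apply (5.3) with $z$ in a chamber and $\Gamma=G^0_{z,0+}$. The sign character is trivial on this pro-$p$ group. So $\kappa_x$ is a $\beta$-extension.

Any extension of $\eta_x$ to $J_x$ is $\kappa_x\otimes\xi$ for a unique character $\xi$ of $J_x/J^1_x$. It is a $\beta$-extension exactly when $\xi$ is trivial on a Sylow $p$-subgroup, that is, when $\xi$ has order prime to $p$. This proves (2) at maximal points. It follows at all points from (5.3), since compatibility is a bijection commuting with twists.

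The group $\mathrm{Sp}(W_{i,x})$ is generated by transvections, which have order $p$. So $\det\omega_i$ has order dividing $p$. By the formula for $\kappa_i$, the determinant of $\kappa_x\otimes\phi'^{-1}$ has $p$-power order on $G^0_x$, and hence on $J_x$. Since $\dim\kappa_x$ is a power of $p$, no other twist by a character of order prime to $p$ has this property. This proves (1).

### 5.3. Part (3)

We use the following result of [FKS, §§3 and 4.1], which is needed nowhere else. For $x,y\in\mathcal B(G^0)$ and $g\in G^0_x\cap G^0_y$, let $\delta^x_y(g)$ be the product over $i$ of $\mathrm{sgn}\det g$ on the image of $\mathfrak n^i_{x,s_i}\cap\mathfrak n^i_{y,s_i+}$ in $W_{i,x}$. The sign characters $\epsilon_x$ of $G^0_x$ are $G^0$-equivariant in $x$, and
$$\epsilon_x\delta^x_y=\epsilon_y\delta^y_x\quad\text{on }G^0_x\cap G^0_y .$$

If $y\succ x$, then $\delta^x_y=\delta$ and $\delta^y_x=1$. So Lemma 5.1 and (5.3) hold for $\tilde\kappa_x=\kappa_x\otimes\epsilon_x$ with no sign character. The $\tilde\kappa_x$ are therefore compatible.

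They are $\beta$-extensions at maximal points by §5.2, and hence at all points. Equivariance follows by transport of structure.

For the intertwining, it suffices to show that $\mathrm{Hom}_{J_x\cap J_z}(\tilde\kappa_x,\tilde\kappa_z)\neq0$ for all $x,z$. We then take $z=gx$ with $g\in G_\beta$. Along (5.1), the isotypic projections and inclusions give $(J_x\cap J_z)$-equivariant maps
$$\tilde\kappa_{w_0}\twoheadrightarrow\tilde\kappa_{y_1}\hookrightarrow\tilde\kappa_{w_1}\twoheadrightarrow\tilde\kappa_{y_2}\hookrightarrow\cdots\hookrightarrow\tilde\kappa_{w_n}.$$

Let $W',W''\subset W_{i,w_j}$ be the isotropic subspaces defined by $y_j$ and $y_{j+1}$. By (5.2), $W'\cap W''^\perp=0=W''\cap W'^\perp$. So $W'$ and $W''$ are in perfect duality.

In the Schrödinger model for $W'\oplus W''$, the two fixed lines are spanned by a delta function and by a constant function. Hence averaging over $W''$ maps the $W'$-fixed vectors of $\tau_i$ isomorphically onto its $W''$-fixed vectors. Each map $\tilde\kappa_{y_j}\to\tilde\kappa_{y_{j+1}}$ is therefore bijective, and the whole composite is non-zero. ∎

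## 6. Proof of Theorem C

By Theorem A, in either direction we may start with a Yu datum matching a tame $\beta$, and with $\theta=\theta_x$. By Theorem B(2), any $\beta$-extension is $\kappa=\kappa_x\otimes\xi$, with $\xi$ of order prime to $p$.

**(1)** The conditions on $G^0=G_\beta$ and $x$ are the same on both sides, and so is the group $\mathbf J_x$.

The representation $\kappa_x$ extends $\eta_x$ to $\mathbf J_x$. By Clifford theory, the irreducible representations of $\mathbf J_x$ containing $\eta_x$ are the $\kappa_x\otimes\rho'$, where $\rho'$ is an irreducible representation of $G^0_{[x]}/G^0_{x,0+}$.

Such a representation contains $\kappa\otimes\rho$ exactly when $\rho'$ contains $\xi\rho$. Twisting by $\xi$ preserves cuspidality. So $\kappa_x\otimes\rho'$ is an extended cuspidal type exactly when $\rho'$ is cuspidal, which is Yu's condition.

**(2)** Take $M^0,M,P,\Gamma,\rho$ as in §2.3. The groups $M$ and $M^0$ have the same split centre. So $P$ is defined by a cocharacter $\nu$ of the split centre of $M^0$. Grade $A$ by the weights of $\nu$, with $U$ in positive weights.

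Move $x$ slightly along $\nu$, to a point $y\succ x$ of $\mathcal B(M^0)$ such that
$$\mathfrak a_{y,t}=\mathfrak a_{x,t+}+\mathfrak a_{x,t}\cap A^{\ge0},\qquad\mathfrak a_{y,t+}=\mathfrak a_{x,t+}+\mathfrak a_{x,t}\cap A^{>0}$$
for the finitely many relevant $t$. Then $y$ is generic. The filtrations of $M^0$ do not change, nor do $G^0_{x,0}$ and $G^0_{x,0+}$.

The summands in (3.2) are graded by $\nu$. So the groups have Iwahori decompositions, and
$$J^1_y=H^1_x(J^1_x\cap P),\qquad H^1_y=H^1_x(J^1_x\cap U).$$
In particular $J_P=\Gamma J^1_y$.

Each $\phi_i$ is trivial on $G^i\cap U$, and $\langle X_i,A^{>0}\rangle=0$. So $\theta_y$ is trivial on $J^1_x\cap U$. Since it extends $\theta_x$, the $(J^1_x\cap U)$-fixed vectors of $\kappa_x$ are exactly the $\theta_y$-isotypic vectors. Lemma 5.1(1) gives
$$(J_P,\lambda_P)=(\Gamma J^1_y,\ \kappa_y\otimes\delta\xi\rho).$$
As $\delta\xi\rho$ is cuspidal, this is a Kim–Yu type.

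Conversely, let $(\Gamma J^1_x,\kappa_x\otimes\rho)$ be a Kim–Yu type. Since $x$ is generic, $J^1_x=H^1_x(J^1_x\cap M)$ and $J^1_x\cap U=H^1_x\cap U$. So this type is the pair $(J_P,\lambda_P)$ attached to $\kappa$ and $\xi^{-1}\rho$.

**(3)** A Kim–Yu type contains a tame semisimple character, by Theorem A.

Conversely, suppose the irreducible representation $\pi$ contains some $\theta_x$. For $z\in\mathcal B(G^0)$ put $\Pi_z=\mathrm{Hom}_{J^1_z}(\kappa_z,\pi)$. This is a representation of $G^0_z/G^0_{z,0+}$. It is non-zero exactly when $\pi$ contains $\theta_z$.

Choose $z$ with $\Pi_z\ne0$, lying in a facet of largest possible dimension. For $y\succ z$, Lemma 5.1(2) and Frobenius reciprocity give an isomorphism of vector spaces
$$\Pi_z^{\,G^0_{y,0+}}\simeq\Pi_y .$$
The unipotent radical of any proper parabolic subgroup of $G^0_{z,0}/G^0_{z,0+}$ is the image of $G^0_{y,0+}$, for some $y\succ z$ in a larger facet. Hence the constituents of $\Pi_z$ are cuspidal.

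Let $M^0$ be the Levi subgroup attached to $z$ in [MP2, §6.3], and put $\Gamma=M^0_{z,0}$. Then $\pi$ contains $\kappa_z\otimes\rho$ on $\Gamma J^1_z$, for some cuspidal $\rho$. So it contains a pair $(J_P,\lambda_P)$, which is a Kim–Yu type by (2). ∎

## 7. Proof of Theorem D

The condition $p\mid w$ means $N\geq p$ for unitary groups, and $N\ge2p$ for the other groups of type (C).

### 7.1. Exhaustion

Suppose $(\beta,x)$ is a semisimple pair that is not tame. Then some field factor $E$ of $K[\beta]$ has degree over $K$ divisible by $p$. Since $\dim_KK[\beta]\le N$, we get $N\ge p$.

If $K=F$, the involution either acts non-trivially on $E$ or exchanges it with another factor. So $N\ge2p$. Thus $p\mid w$ in all cases.

Now suppose also that $G$ is an inner form of split $\mathrm{SO}_{2p}$. Then $N=2p$, and the involution is orthogonal with trivial discriminant. Recall that the discriminant is the square class of $(-1)^{N/2}\mathrm{Nrd}(a)$, for any invertible $a\in\mathfrak g$. There are two cases.

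*$F[\beta]=E$ is a field.* Its fixed field $E^+$ has degree $p$ over $F$, and $\beta^2$ is a non-square in $E^+$. The discriminant is $N_{E^+/F}(\beta^2)$. On square classes the norm is surjective, because the degree is odd. Both groups of square classes have order $4$, so the norm is bijective on them. The discriminant is therefore non-trivial, a contradiction.

*$F[\beta]\simeq E\times E$, with the factors exchanged.* Then $V$ is a sum of two totally isotropic subspaces, so $\dim_DV$ is even. If $D$ were a quaternion algebra, this dimension would be $p$. So $D=F$ and $G$ is split. Moreover $G_\beta\simeq E^\times$ has non-compact centre, so $\beta$ supports no cuspidal type.

Hence all cuspidal types are tame under the condition in D(1), and all semisimple characters are tame under the condition in D(2). Theorem C and the exhaustion results recalled in §2.3 give both "if" statements.

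### 7.2. Failure of exhaustion

Suppose an irreducible representation $\pi$ contains $\theta\in\mathcal C(x,\beta)$, with $\beta\ne0$. Let $-r$ be the least valuation of an eigenvalue of $\beta$. Then $\theta=\psi_\beta$ on $G_{x,r}$, and $\beta+\mathfrak a_{x,(-r)+}$ contains no nilpotent element. So $\pi$ has depth $r$ [MP1].

By Theorem A, a representation containing a Yu or Kim–Yu type therefore has depth in $\mathbb Z_{(p)}$.

Assume that $p\mid w$ and that $G$ is not an inner form of split $\mathrm{SO}_{2p}$. We construct a supercuspidal representation whose depth is not in $\mathbb Z_{(p)}$. We use the classification of hermitian forms over local fields [Sch, Chapters 6 and 10]. The *degree* of a space means the degree of its endomorphism algebra over $K$.

Choose an orthogonal decomposition $V=V_1\perp V_0$, where $V_1$ has degree $p$ in the unitary case and degree $2p$ otherwise. In the orthogonal case, require that $V_1$ has non-trivial discriminant, and that $V_0$ does too if it has degree $2$.

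If $N=2p$, this requirement holds by hypothesis. If $N>2p$, every space of degree $N-2p$ occurs as such a $V_0$, and the requirement excludes at most two of the four square classes. So the decomposition exists.

Choose a space $V'$ of the same kind, of degree $1$ in the unitary case and degree $2$ otherwise. In the orthogonal case, give it the discriminant of $V_1$. In every case, $V'$ has a skew endomorphism $\omega$ generating a quadratic extension of $F$.

Let $F_1/F$ be a separable totally ramified extension of degree $p$, with uniformizer $\varpi_1$. Equip $F_1$ with its trace form. Then $V_1$ is similar to $V'\otimes_FF_1$, for the following reasons.

- Spaces of symplectic type are classified by their degree.
- Unitary spaces of a given odd degree are all similar.
- Spaces of orthogonal type over $D$ with the same even degree and the same non-trivial discriminant are similar. Tensoring with $F_1$ preserves the discriminant, because $p$ is odd.

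We may therefore define $\beta\in\mathfrak g$ to be $\omega\otimes\varpi_1\varpi^{-n}$ on $V_1$ and $0$ on $V_0$. Its non-zero eigenvalues have valuation
$$-r=v(\omega)+1/p-n\notin\mathbb Z_{(p)} .$$
The group $G_\beta$ is the product of a unitary group and the classical group of $V_0$, so it has compact centre. Let $x$ be a vertex of its building.

Increasing $n$ by one lowers the critical exponent of the first block by one. So that block is simple at level $0$ for large $n$. An element defining a simple stratum shifts the lattice function uniformly, whereas $\beta$ shifts it by $-r<0$ on $V_1$ and vanishes on $V_0$. So, if $V_0\ne0$, the whole stratum is not equivalent to a simple or null one. Thus $(\beta,x)$ is a semisimple pair.

Every finite reductive group has a cuspidal representation, so $(\beta,x)$ supports a cuspidal type. The induced supercuspidal representation has depth $r\notin\mathbb Z_{(p)}$. It contains neither a Yu type nor a Kim–Yu type.

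It remains to treat D(2) for split $\mathrm{SO}_{2p}$. Its Levi subgroup $\mathrm{GL}_p(F)$ has a supercuspidal representation of depth $1/p$. Parabolic induction preserves depth [MP2]. So $G$ has an irreducible representation of depth $1/p$, and this contains no Kim–Yu type. ∎

## References

[AFMO] J. Adler, J. Fintzen, M. Mishra, K. Ohara, *Reduction to depth zero for tame p-adic groups via Hecke algebra isomorphisms*, arXiv:2408.07805.

[BK] C. Bushnell, P. Kutzko, *The admissible dual of GL(N) via compact open subgroups*, Ann. of Math. Studies 129 (1993).

[BL] P. Broussous, B. Lemaire, *Building of GL(m,D) and centralizers*, Transform. Groups 7 (2002).

[BN] A. Bourgeois, M. Nevins, *Lifting semisimple characters of p-adic types from fixed-point subgroups*, arXiv:2602.13018.

[BS] P. Broussous, S. Stevens, *Buildings of classical groups and centralizers of Lie algebra elements*, J. Lie Theory 19 (2009).

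[DF] J.-F. Dat, J. Fintzen, *Parametrization and reduction to depth zero of $\overline{\mathbb Z}[1/p]$-blocks of tame p-adic groups*, arXiv:2602.12333.

[Fi1] J. Fintzen, *Types for tame p-adic groups*, Ann. of Math. 193 (2021).

[Fi2] J. Fintzen, *On the construction of tame supercuspidal representations*, Compos. Math. 157 (2021).

[FKS] J. Fintzen, T. Kaletha, L. Spice, *A twisted Yu construction, Harish-Chandra characters, and endoscopy*, Duke Math. J. 172 (2023).

[Gé] P. Gérardin, *Weil representations associated to finite fields*, J. Algebra 46 (1977).

[HKSS] D. Helm, R. Kurinczuk, D. Skodlerack, S. Stevens, *Cuspidal endo-support and strong beta extensions*, arXiv:2604.01781.

[HM] J. Hakim, F. Murnaghan, *Distinguished tame supercuspidal representations*, IMRP (2008).

[Ho] R. Howe, *Tamely ramified supercuspidal representations of $\mathrm{GL}_n$*, Pacific J. Math. 73 (1977).

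[Ka] T. Kaletha, *Regular supercuspidal representations*, J. Amer. Math. Soc. 32 (2019).

[KY] J.-L. Kim, J.-K. Yu, *Construction of tame types*, Progr. Math. 323 (2017).

[Le] B. Lemaire, *Comparison of lattice filtrations and Moy–Prasad filtrations for classical groups*, J. Lie Theory 19 (2009).

[Ma] A. Mayeux, *Comparison of Bushnell–Kutzko and Yu's constructions of supercuspidal representations*, arXiv:2001.06259.

[MP1] A. Moy, G. Prasad, *Unrefined minimal K-types for p-adic groups*, Invent. Math. 116 (1994).

[MP2] A. Moy, G. Prasad, *Jacquet functors and unrefined minimal K-types*, Comment. Math. Helv. 71 (1996).

[MS] M. Miyauchi, S. Stevens, *Semisimple types for p-adic classical groups*, Math. Ann. 358 (2014).

[MY] A. Mayeux, Y. Yamamoto, *Comparing Bushnell–Kutzko and Sécherre's constructions of types for $\mathrm{GL}_N$ and its inner forms with Yu's construction*, arXiv:2112.12367.

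[Ri] C. Riehm, *The norm 1 group of a p-adic division algebra*, Amer. J. Math. 92 (1970).

[Sch] W. Scharlau, *Quadratic and Hermitian forms*, Springer (1985).

[Sé] V. Sécherre, *Représentations lisses de GL(m,D)*, I, Bull. SMF 132 (2004); II, Compos. Math. 141 (2005); III, Ann. Sci. ENS 38 (2005).

[Sk1, Sk2] D. Skodlerack, *Semisimple characters for inner forms I, II*, arXiv:1703.04904 and arXiv:1801.00265.

[Sk3] D. Skodlerack, *Cuspidal irreducible complex or l-modular representations of quaternionic forms of p-adic classical groups for odd p*, arXiv:1907.02922.

[St1] S. Stevens, *Semisimple characters for p-adic classical groups*, Duke Math. J. 127 (2005).

[St2] S. Stevens, *The supercuspidal representations of p-adic classical groups*, Invent. Math. 172 (2008).

[SY] D. Skodlerack, S. Ye, *Semisimple types for quaternionic forms of p-adic classical groups and compatible beta-extensions*, arXiv:2607.01074.

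[Yu] J.-K. Yu, *Construction of tame supercuspidal representations*, J. Amer. Math. Soc. 14 (2001).
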